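\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\spc}{sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}

\begin{document}
\title[Idempotents in Green Rings]{Idempotents in Green Rings of Finite Groups and Quasitriangular Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Green ring of a finite dimensional quasitriangular Hopf algebra over any field has no idempotents other than $0$ and $1$. In particular, the modular representation ring of every finite group, and the Green ring of every Drinfeld double, has connected spectrum. No assumption is made on the representation type. Over an algebraically closed field the result also holds for the stable Green ring, and for the quotient by any tensor ideal. For an arbitrary finite dimensional Hopf algebra $H$ over such a field, we prove an analogue of Swan's theorem: every finitely generated projective module over the Grothendieck ring $G_0(H)$ becomes free over $H^*$. Hence $G_0(H)$ has no non-trivial idempotents, in any characteristic.
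\end{abstract}
\maketitle

\section{Introduction}

In \cite{WLZ1, WLZ2}, Wang, Li and Zhang computed the Green ring $r(H)$ of a finite dimensional pointed Hopf algebra $H$ of rank one in characteristic zero. They found that $r(H)$ has nilpotent elements but no non-trivial idempotents \cite[Section 6]{WLZ2}. Their proof rests on the classification of the indecomposable $H$-modules. Most Hopf algebras have wild representation type and admit no such classification. One would like to know whether the absence of idempotents is nevertheless a general fact.

The question already arises for the Green ring of a finite group $G$ in characteristic $p$, introduced in \cite{Gr}. The ordinary character ring of $G$ has no non-trivial idempotents \cite[Section 11.4]{Se}, whereas the Burnside ring has some whenever $G$ is not solvable \cite{Dre}. Using a positive trace, in the manner of Kaplansky, Benson \cite{Be2} excluded non-trivial idempotents from the quotient of the Green ring by the indecomposable modules of dimension divisible by $p$. That trace vanishes on the ideal which is factored out. It cannot be replaced by a faithful positive trace on the whole ring, because the ring is commutative and often has nilpotent elements \cite{Ze, BC}. For Hopf algebras, Lorenz \cite{Lo} showed that the Grothendieck ring $G_0(H)$ has no non-trivial idempotents if the characteristic does not divide $\dim H$. As far as we know, the question has remained open for Green rings of finite groups, and for $G_0(H)$ in the remaining characteristics.

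In this paper we settle both cases. Our main result (Theorem \ref{main} and Corollary \ref{anyfield}) is that \emph{the Green ring of every finite dimensional quasitriangular Hopf algebra has no idempotents other than $0$ and $1$}. This covers all finite groups, all finite group schemes, the quasitriangular small quantum groups, and the Drinfeld double of every finite dimensional Hopf algebra. The corresponding statement for $G_0(H)$ holds with no hypothesis on $H$ (Corollary \ref{G0}). For the Green ring of a Hopf algebra which is not quasitriangular we obtain only a partial result (Corollary \ref{stable}), and the general case remains open.

We now describe the contents. In Section 2 we attach to an endomorphism of a module a trace with values in the Green ring. We also prove that certain eigenvalues of an $\ell^t$-th power occur with multiplicity divisible by a high power of the prime $\ell$.

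In Section 3 we study the traces of the cyclic braids $\sigma_n$ acting on $V^{\ot n}$. We place them below the diagonal of an infinite matrix whose diagonal entries are scalars, and we show that this matrix has finite rank modulo every prime ideal. The proof compares $n!$ with an exponential function of $n$. This device comes from Regev's work on polynomial identities \cite{Re} and Deligne's work on tensor categories \cite{De}.

In Section 4 we take for $V$ a virtual module whose class is an idempotent $e$, and prove that every $\sigma_n$ has trace $e$. The operations used here are braided versions of Benson's Adams operations on Green rings \cite{Be1}. The idea of exploiting the equations $e=e^{\ell^t}$ goes back to the work of Zalesskii \cite{Za} and Bass \cite{Ba} on group rings.

In Section 5 we combine these two results to prove the main theorem.

In Section 6 the Hopf algebra $H$ is arbitrary. We prove that finitely generated projective $G_0(H)$-modules become free over $H^*$. When $H$ is the dual of a group algebra, this is Swan's theorem \cite{Sw} that projective $\ZZ G$-modules become free over $\kk G$. The canonical element of $H\ot H^*$ takes the place of the braiding. It was combined with cyclic permutations in a related way in \cite{KSZ}.

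In Section 7 we give examples, and return to the pointed Hopf algebras of rank one.

Except in Corollary \ref{anyfield}, the ground field $\kk$ is algebraically closed, of characteristic $p\geq0$. Conditions such as $p\nmid n$ are vacuous when $p=0$. The letter $H$ denotes a finite dimensional Hopf algebra, and modules are finite dimensional left modules. Identity maps are denoted by $1$, and $\Tr$ is the ordinary trace. Our reference for quasitriangular Hopf algebras and braids is \cite{Kas}.

\section{Traces with values in Green rings}

In this section we set up the two tools used in the rest of the paper.

The Green ring $r(H)$ has a $\ZZ$-basis formed by the classes $[Z]$ of the indecomposable modules, with $[X]+[Y]=[X\oplus Y]$ and $[X][Y]=[X\ot Y]$. A set $\XX$ of such basis elements is a \emph{tensor ideal} if $[\kk]\notin\XX$ and $\ZZ\XX$ is a two-sided ideal. We fix a tensor ideal and put
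$$r=r(H)/\ZZ\XX,\qquad r_\kk=\kk\ot_\ZZ r.$$
The classes $[Z]\notin\XX$ form a basis of $r$. The empty set gives $r=r(H)$. If $H$ is not semisimple, the set of indecomposable projective modules gives the stable Green ring $r_{st}(H)$.

A \emph{graded module} is a module with a decomposition $X=X_0\oplus X_1$ into an even and an odd submodule. Morphisms of graded modules preserve the degree, and tensor products and duals are graded by $\ZZ/2\ZZ$ as usual. Ordinary modules are regarded as even. We set $[X]=[X_0]-[X_1]\in r$. Then $[X\ot Y]=[X][Y]$, and every element of $r$ is the class of a graded module.

Let $f$ be an endomorphism of a graded module $X$. Its generalized eigenspaces $X(f,\lambda)$ are graded submodules, and $X$ is their direct sum. Define
$$\tr(f)=\sum_{\lambda\in\kk}\lambda\,[X(f,\lambda)]\in r_\kk.$$

\begin{lem}\label{trace} The trace has the following properties.
\begin{enumerate}
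\item $\tr(f)$ depends linearly on $f$.
\item $\tr(fg)=\tr(gf)$ for morphisms $f:X\to Y$ and $g:Y\to X$.
\item $\tr(f\ot g)=\tr(f)\tr(g)$ for endomorphisms $f$ of $X$ and $g$ of $Y$.
\end{enumerate}
\end{lem}
\begin{proof}
For an indecomposable module $Z$, let $m_Z(X)$ be the quotient of $\Hom_H(Z,X)$ by the subspace of maps which are not split injective. This is a $\kk$-linear functor of $X$, and $\dim m_Z(X)$ is the multiplicity of $Z$ as a direct summand of $X$. The generalized eigenspaces of $m_Z(f)$ are the spaces $m_Z(X(f,\lambda))$. So the coefficient of $[Z]$ in $\tr(f)$ is the trace of $m_Z(f)$ on $m_Z(X_0)$ minus its trace on $m_Z(X_1)$. This gives (1) and (2). Part (3) holds because $f\ot g-\lambda\mu$ is nilpotent on $X(f,\lambda)\ot Y(g,\mu)$.
\end{proof}

Let $\ell\neq p$ be a prime. We call $\lambda\in\kk^\times$ \emph{$\ell$-singular} if it is not a root of unity of order prime to $\ell$.

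\begin{lem}\label{field}
Let $K$ be a finitely generated subfield of $\kk$ and let $\lambda\in K^\times$ be $\ell$-singular. There is an integer $c$ such that, for every $t\geq c$ and every square matrix $A$ over $K$, the algebraic multiplicity of $\lambda$ as an eigenvalue of $A^{\ell^t}$ is divisible by $\ell^{t-c}$.
\end{lem}
\begin{proof}
Factor the characteristic polynomial of $A$ into irreducible polynomials over $K$. The multiplicity in question is the sum of the degrees of those factors which divide $x^{\ell^t}-\lambda$. So it suffices to find $c$ such that $\ell^{t-c}$ divides $d=[K(\xi):K]$ whenever $\xi^{\ell^t}=\lambda$.

Suppose that $\lambda$ is a root of unity. Its order is divisible by $\ell$, so $K(\xi)$ contains a primitive $\ell^t$-th root of unity $\zeta$. The algebraic closure of the prime field in $K$ is a number field or a finite field. Hence the image of the $\ell$-adic cyclotomic character of $K$ is open in $\ZZ_\ell^\times$, and contains $1+\ell^c\ZZ_\ell$ for some $c\geq1$. Then $\ell^{t-c}$ divides $[K(\zeta):K]$, which divides $d$.

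Suppose that $\lambda$ is not a root of unity. The multiplicative group of a finitely generated field is free abelian modulo torsion (see \cite{May}). So there is a homomorphism $v:K^\times\to\ZZ$ with $v(\lambda)\neq0$. Taking norms gives $\lambda^d=N_{K(\xi)/K}(\xi)^{\ell^t}$. Thus $\ell^t$ divides $d\,v(\lambda)$, and we may take for $c$ the exponent of $\ell$ in $v(\lambda)$.
\end{proof}

\begin{prop}\label{divisible}
For $t\geq1$, let $A_t$ be an endomorphism of a graded module $Y_t$. Assume that $H$ and all the $Y_t$ and $A_t$ are defined over one finitely generated subfield $K$ of $\kk$. Let $\lambda$ be $\ell$-singular and let $Z$ be indecomposable. Then the coefficient of $[Z]$ in $[Y_t(A_t^{\ell^t},\lambda)]$ tends to $0$ in the $\ell$-adic topology as $t\to\infty$.
\end{prop}
\begin{proof}
We treat the even and odd parts separately, and so forget the grading. If $Z$ is not projective, let $0\to Z''\to Z'\to Z\to0$ be the almost split sequence. If $Z$ is projective, put $Z'=\rad Z$ and $Z''=0$. By \cite[Chapter VI, Section 4]{ARS}, the multiplicity of $Z$ as a direct summand of any module $Y$ is
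$$\dim\Hom_H(Y,Z)-\dim\Hom_H(Y,Z')+\dim\Hom_H(Y,Z'').$$
After adjoining finitely many elements to $K$, we may assume that $\lambda\in K$ and that $Z,Z',Z''$ are defined over $K$. Let $T$ be one of these three modules. The operator induced by $A_t$ on $\Hom_H(Y_t,T)$ has a matrix over $K$. The generalized $\lambda$-eigenspace of its $\ell^t$-th power is $\Hom_H(Y_t(A_t^{\ell^t},\lambda),T)$. Now apply Lemma \ref{field}.
\end{proof}

\section{Traces of braids}

In this section we show that the traces of cyclic braids are entries of a matrix of finite rank. From here to the end of Section 5, $H$ is quasitriangular, with universal $R$-matrix $R=\sum R^{(1)}\ot R^{(2)}$. Graded modules then form a rigid braided category, with
$$c_{X,Y}(x\ot y)=(-1)^{|x||y|}\sum R^{(2)}y\ot R^{(1)}x .$$
In particular, $r$ is commutative.

Fix a graded module $X$. For morphisms $f:Y\to Y\ot X$ and $g:X\ot Y'\to Y'$, where $Y$ and $Y'$ are arbitrary graded modules, put
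$$\langle f,g\rangle=\tr\big((1_Y\ot g)(f\ot1_{Y'})\big)\in r_\kk .$$
The point of the next proposition is that the bound does not depend on the modules $Y$ and $Y'$.

\begin{prop}\label{rank}
There is an integer $n$, depending only on $\dim H$ and $\dim X$, with the following property. Let $f_i:Y_i\to Y_i\ot X$ and $g_j:X\ot Y'_j\to Y'_j$ be any two families of morphisms, and let $\chi$ be a $\kk$-algebra homomorphism from $r_\kk$ to a field $L$. Then the matrix $(\chi\langle f_i,g_j\rangle)_{i,j}$ has rank less than $n$.
\end{prop}
\begin{proof}
Choose $n$ with $n!>\big((2\dim H)^4(\dim X)^2\big)^n$. For each permutation $w\in S_n$, fix a composite of braidings
$$\pi_w(A;B):A_1\ot\cdots\ot A_n\ot B_1\ot\cdots\ot B_n\longrightarrow\bigotimes_{s=1}^n(A_s\ot B_{w(s)}).$$
It is an isomorphism, natural in all $2n$ graded modules. Both $\pi_w(A\ot X;B)$ and $\pi_w(A;X\ot B)$ have target $\bigotimes_s(A_s\ot X\ot B_{w(s)})$. So we may form
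$$T_w=\pi_w(A;X\ot B)^{-1}\,\pi_w(A\ot X;B).$$
All the $T_w$ are natural transformations between the same two functors:
$$\bigotimes_s(A_s\ot X)\ot\bigotimes_sB_s\longrightarrow\bigotimes_sA_s\ot\bigotimes_s(X\ot B_s).$$

Let $P$ be the sum of an even and an odd copy of the regular module. Every graded module is a quotient of a direct sum of copies of $P$, and both functors are exact in each variable. Hence a natural transformation between them is determined by its value when all $A_s$ and $B_s$ equal $P$. That value is a linear map between two spaces of dimension $(2\dim H)^{2n}(\dim X)^n$. By the choice of $n$, there is a relation $\sum_wa_wT_w=0$ with $a_w\in\kk$ not all zero.

Now take any $n$ members of each family, allowing repetitions, and call them $f_1,\dots,f_n$ and $g_1,\dots,g_n$. The naturality of $\pi_w$ gives
\begin{multline*}
(1\ot g_1\ot\cdots\ot g_n)\,T_w\,(f_1\ot\cdots\ot f_n\ot1)\\
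=\pi_w(Y;Y')^{-1}\Big(\bigotimes_s(1\ot g_{w(s)})(f_s\ot1)\Big)\pi_w(Y;Y').
\end{multline*}
By Lemma \ref{trace}, it follows that
\begin{equation}\label{identity}
\sum_{w\in S_n}a_w\prod_{s=1}^n\langle f_s,g_{w(s)}\rangle=0.
\end{equation}

Regard our matrix as a bilinear pairing between two $L$-vector spaces with bases indexed by the two families. After we apply $\chi$, the identity (\ref{identity}) extends to arbitrary vectors of these spaces by multilinearity. Suppose that the rank is at least $n$, and choose $w$ with $a_w\neq0$. There are vectors $x_1,\dots,x_n$ and $y_1,\dots,y_n$ such that $x_s$ pairs to $1$ with $y_{w(s)}$ and to $0$ with the other $y$'s. For these vectors the identity reads $a_w=0$, a contradiction.
\end{proof}

For a graded module $V$, the \emph{cyclic braid} $\sigma_n=\sigma_n(V)$ is the automorphism $c_{V^{\ot(n-1)},V}$ of $V^{\ot n}$. Thus
$$\sigma_1=1,\qquad\sigma_n=(\sigma_{n-1}\ot1)(1\ot c_{V,V}).$$

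\begin{prop}\label{toeplitz}
Let $V$ be a graded module. There are a scalar $d\in\kk$ and a matrix $(a_{ij})_{i,j\geq1}$ over $r_\kk$ such that:
\begin{enumerate}
\item $a_{ij}=\tr(\sigma_{i-j})$ for $i>j$, and $a_{ii}=d$ for all $i$;
\item $(\chi(a_{ij}))$ has finite rank for every $\kk$-algebra homomorphism $\chi$ from $r_\kk$ to a field.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\iota:\kk\to V\ot V^*$ and $\mathrm{ev}:V^*\ot V\to\kk$ be the coevaluation and the evaluation. Put $\kappa=\mathrm{ev}\circ c_{V,V^*}:V\ot V^*\to\kk$ and $d=\kappa\iota$. Define automorphisms $\tau_j$ of $(V^*)^{\ot j}$ by
$$\tau_1=1,\qquad\tau_j=(1\ot\tau_{j-1})(c_{V^*,V^*}^{-1}\ot1).$$
Let $a_{ij}=\tr(F_{ij})$, where $F_{ij}$ is the endomorphism
$$F_{ij}=(\sigma_i\ot\tau_j)(1^{\ot(i-1)}\ot\iota\kappa\ot1^{\ot(j-1)})$$
of $V^{\ot i}\ot(V^*)^{\ot j}$.

To prove (2), take $X=V^*\ot V$ and
\begin{align*}
f_i&=(\sigma_i\ot1_X)(1^{\ot(i-1)}\ot\iota\ot1_V):V^{\ot i}\to V^{\ot i}\ot X,\\
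g_j&=\tau_j\,(1_{V^*}\ot\kappa\ot1^{\ot(j-1)}):X\ot(V^*)^{\ot j}\to(V^*)^{\ot j}.
\end{align*}
Then $F_{ij}=(1\ot g_j)(f_i\ot1)$, so $a_{ij}=\langle f_i,g_j\rangle$ and Proposition \ref{rank} applies.

To prove (1), we use the naturality of the braiding with respect to $\iota$ and $\kappa$. It gives
\begin{gather*}
(c_{V,V}\ot1_{V^*})(1_V\ot\iota)=(1_V\ot c_{V,V^*}^{-1})(\iota\ot1_V),\\
(\kappa\ot1_{V^*})(1_V\ot c_{V^*,V^*}^{-1})(c_{V,V^*}^{-1}\ot1_{V^*})=1_{V^*}\ot\kappa .
\end{gather*}
The first of these equations implies
\begin{equation}\label{R1}
(1_V\ot\kappa)(c_{V,V}\ot1_{V^*})(1_V\ot\iota)=(1_V\ot\mathrm{ev})(\iota\ot1_V)=1_V,
\end{equation}
and the two together imply
\begin{equation}\label{R2}
(1_V\ot\kappa\ot1_{V^*})(c_{V,V}\ot c_{V^*,V^*}^{-1})(1_V\ot\iota\ot1_{V^*})=\iota\kappa .
\end{equation}
By Lemma \ref{trace} (2), we have $a_{ij}=\tr(G_{ij})$ for the endomorphism
$$G_{ij}=(1\ot\kappa\ot1)(\sigma_i\ot\tau_j)(1\ot\iota\ot1)$$
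of $V^{\ot(i-1)}\ot(V^*)^{\ot(j-1)}$. Insert the recursions for $\sigma_i$ and $\tau_j$. If $i,j\geq2$, then (\ref{R2}) gives $G_{ij}=F_{i-1,j-1}$, so $a_{ij}=a_{i-1,j-1}$. If $i\geq2$, then (\ref{R1}) gives $G_{i1}=\sigma_{i-1}$. Finally, $G_{11}$ is multiplication by $d$ on $\kk$. Part (1) follows.
\end{proof}

\section{Braids acting on an idempotent}

In this section we compute $\tr(\sigma_n(V))$ when $[V]$ is an idempotent. We begin with the \emph{full twists} $\theta_n=\sigma_n^n$.

Put $Q_{X,Y}=c_{Y,X}c_{X,Y}$. This is the action of $R_{21}R$ on $X\ot Y$. We shall use the standard braid identities
\begin{gather}
(Q_{X,Y}\ot1)Q_{X\ot Y,Z}=(1\ot Q_{Y,Z})Q_{X,Y\ot Z},\label{cocycle}\\
\theta_n=(\theta_{n-1}\ot1)Q_{V^{\ot(n-1)},V},\label{full}\\
\sigma_{nm}(V)^m=\sigma_n(V^{\ot m})\,(1\ot\theta_m).\label{cable}
\end{gather}
In (\ref{cable}), $\theta_m$ acts on the last $m$ factors. For a fixed $V$, all braids on all the $V^{\ot n}$ are defined over one finitely generated field. So Proposition \ref{divisible} applies to them.

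Let $u$ be the Drinfeld element of $H$. The element $z=uS(u)$ is central, and $\Delta(z)=(R_{21}R)^{-2}(z\ot z)$ \cite[Section VIII.4]{Kas}. It has a single eigenvalue $z_Z$ on each indecomposable module $Z$. Hence, if $X,Y$ are indecomposable and $Z$ is an indecomposable summand of the generalized $\lambda$-eigenspace of $Q_{X,Y}$, then
\begin{equation}\label{square}
\lambda^2z_Z=z_Xz_Y .
\end{equation}
Etingof and Gelaki proved, over any field, that the eigenvalues of $uS(u)$ in a Drinfeld double are roots of unity \cite[Theorem 4.8]{EG}. The same holds in $H$, because $(H,R)$ is a quotient of $D(H)$ as a quasitriangular Hopf algebra. Only finitely many eigenvalues occur, since $H$ is finite dimensional. By (\ref{square}), there is a finite subgroup $\Gamma$ of $\kk^\times$ containing every $z_Z$ and every eigenvalue of every $Q_{X,Y}$.

Let $r[\Gamma]=\ZZ\Gamma\ot_\ZZ r$, and write $\{\lambda\}$ for the element of $\ZZ\Gamma$ given by $\lambda\in\Gamma$. For an automorphism $f$ of a graded module $X$ with eigenvalues in $\Gamma$, put
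$$\spc(f)=\sum_{\lambda\in\Gamma}\{\lambda\}[X(f,\lambda)]\in r[\Gamma].$$
Besides its ordinary product, we give $r[\Gamma]$ the $\ZZ\Gamma$-bilinear product
$$[X]*[Y]=\spc(Q_{X,Y}).$$
The naturality of $Q$ shows that this is well defined, and that
$$\spc(f)*\spc(g)=\spc\big((f\ot g)Q_{X,Y}\big).$$
The product $*$ is associative by (\ref{cocycle}). It is commutative because $c_{X,Y}$ intertwines $Q_{X,Y}$ and $Q_{Y,X}$. By (\ref{full}), the eigenvalues of $\theta_n$ lie in $\Gamma$ and
\begin{equation}\label{power}
\spc(\theta_n(V))=[V]^{*n}.
\end{equation}
The maps
$$\varepsilon:\{\lambda\}[Z]\mapsto[Z],\qquad\eta:\{\lambda\}[Z]\mapsto\{\lambda^2z_Z\}[Z]$$
are ring homomorphisms from $(r[\Gamma],*)$ to $r$, and to $r[\Gamma]$ with its ordinary product, respectively. For $\eta$ this is (\ref{square}). We identify $r$ with the subgroup $\{1\}r$ of $r[\Gamma]$.

\begin{prop}\label{twist}
If $e$ is an idempotent of $r$, then $e*e=e$.
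\end{prop}
\begin{proof}
For a prime $\ell$, let $\Gamma_\ell$ be the largest quotient of $\Gamma$ which is an $\ell$-group. Both products and both homomorphisms pass to $r[\Gamma_\ell]$. We first show that
\begin{equation}\label{local}
e*e=e\quad\text{and}\quad\eta(e)=e\qquad\text{in }r[\Gamma_\ell].
\end{equation}
If $\ell=p$, then $\Gamma_\ell$ is trivial and there is nothing to prove. Let $\ell\neq p$. Since $r[\Gamma_\ell]$ is a free abelian group, it suffices to prove (\ref{local}) modulo $\ell^s$ for every $s$.

The augmentation ideal of $(\ZZ/\ell^s\ZZ)\Gamma_\ell$ is nilpotent. So, modulo $\ell^s$, the kernel $I$ of $\varepsilon$ is a nilpotent ideal for both products. Since $e*e-e\in I$, we can write $e=e'+x$ modulo $\ell^s$, where $e'*e'=e'$ and $x\in I$. For fixed $j\geq1$, the binomial coefficient $\binom{\ell^t}{j}$ is divisible by $\ell^s$ when $t$ is large. As $x$ is nilpotent, we get $e^{*\ell^t}=e'$ for all large $t$.

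Choose a graded module $V$ with $[V]=e$, and put $m=\ell^t$. By (\ref{power}), we have $e^{*m}=\spc(\sigma_m^m)$. An element $\lambda\in\Gamma$ with non-trivial image in $\Gamma_\ell$ is $\ell$-singular. For such $\lambda$, Proposition \ref{divisible} shows that the coefficient of $\{\lambda\}[Z]$ in $e^{*m}$ is divisible by $\ell^s$ when $t$ is large. Therefore $e'$ involves only the identity element of $\Gamma_\ell$. So $e'=\varepsilon(e')=e$, which is the first equation in (\ref{local}).

It follows that $\eta(e)$ is an idempotent for the ordinary product. It is congruent to $e$ modulo $I$. In a commutative ring, idempotents which agree modulo a nilpotent ideal are equal. This gives the second equation.

The second equation, taken for all $\ell$, says that $z_Z=1$ for every $[Z]$ occurring in $e$. By (\ref{square}), a term $\{\lambda\}[Z]$ can then occur in $e*e-e\in r[\Gamma]$ only if $\lambda^2z_Z=1$. For a given $Z$, two different solutions $\lambda$ differ by a sign, so they have different images in $\Gamma_2$. Thus the vanishing of $e*e-e$ in $r[\Gamma_2]$ implies its vanishing in $r[\Gamma]$.
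\end{proof}

To pass from $\theta_n$ to $\sigma_n$, we lift eigenvalues to characteristic zero. Fix an injective homomorphism $\lambda\mapsto\hat\lambda$ from the group of roots of unity of $\kk$ to $\mathbb{C}^\times$, and let $\OO$ be the ring generated by its image. There is a ring homomorphism $\OO\to\kk$ with $\hat\lambda\mapsto\lambda$. If all eigenvalues of $f$ are roots of unity, put
$$\beta(f)=\sum_\lambda\hat\lambda\,[X(f,\lambda)]\in\OO\ot_\ZZ r.$$
Its image in $r_\kk$ is $\tr(f)$. For $p\nmid n$, define an $\OO$-linear endomorphism $\psi_n$ of $\OO\ot_\ZZ r$ by
$$\psi_n([Z])=\beta(\sigma_n(Z))$$
for $Z$ indecomposable and even. Both sides vanish if $[Z]\in\XX$. Note that $\psi_1$ is the identity.

\begin{lem}\label{adams}
Let $p\nmid n$, and let $f$ be an automorphism of a graded module $X$ whose eigenvalues are roots of unity. Then
$$\beta\big(\sigma_n(X)(1^{\ot(n-1)}\ot f)\big)=\psi_n(\beta(f)).$$
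\end{lem}
\begin{proof}
Put $g=\sigma_n(1\ot f)$. Its eigenvalues are roots of unity, since $g^n$ is the product of the commuting maps $\theta_n$ and $f^{\ot n}$.

Suppose that $X$ is a direct sum of $f$-stable graded submodules $Y_i$. Then $g$ permutes the summands $Y_{i_1}\ot\cdots\ot Y_{i_n}$ by rotating the indices. Consider an orbit of length $b>1$, numbered in the order given by $g$. Since $b$ divides $n$, there is a primitive $b$-th root of unity $\zeta\in\kk$. On the sum of the orbit, the map which acts by $\zeta^j$ on the $j$-th member conjugates $g$ to $\zeta g$. So the contribution of this orbit to $\beta(g)$ is unchanged by multiplication by $\hat\zeta\neq1$, and is therefore zero. Hence both sides of the formula are additive in the pair $(X,f)$.

We may thus assume that $f=\lambda y$ with $y$ unipotent. Since $p\nmid n$, we have $y=w^n$ for a unipotent automorphism $w$ of $X$. Conjugation by $w\ot w^2\ot\cdots\ot w^n$ carries $\sigma_n(1\ot y)$ to $\sigma_nw^{\ot n}$. The map $w^{\ot n}$ is unipotent and commutes with $\sigma_n$. Therefore $\beta(g)=\hat\lambda\,\beta(\sigma_n)$, and we may assume that $f=1$.

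By additivity again, we may assume that $X$ is an indecomposable module $Z$ placed in one degree. The even case is the definition of $\psi_n$. In the odd case, $X^{\ot n}$ has degree $n$ and $\sigma_n(X)=(-1)^{n-1}\sigma_n(Z)$. So $\beta(\sigma_n(X))=-\psi_n([Z])=\psi_n([X])$. This is also valid for $p=2$, because $n$ is then odd.
\end{proof}

\begin{prop}\label{constant}
Let $V$ be a graded module whose class $e\in r$ is an idempotent. Then $\tr(\sigma_n(V))=1\ot e$ for all $n\geq1$.
\end{prop}
\begin{proof}
By Proposition \ref{twist} and (\ref{power}), we have $\beta(\theta_m)=e$ for all $m$. So (\ref{cable}) and Lemma \ref{adams} give
\begin{equation}\label{torus}
\beta(\sigma_{nm}^m)=\psi_n(e)\qquad\text{for }p\nmid n\text{ and }m\geq1.
\end{equation}

We claim that $\psi_n(e)=e$ whenever $p\nmid n$. Fix such an $n$ and a prime $\ell\neq p$. Let $\phi$ be the automorphism of $\OO$ which raises roots of unity of order prime to $\ell$ to the $\ell$-th power and fixes those of $\ell$-power order. It acts on $\OO\ot_\ZZ r$ and fixes $e$. By induction on the number of prime factors, it suffices to show that
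\begin{equation}\label{frob}
\psi_n(e)=\phi(\psi_{n\ell}(e)).
\end{equation}

For $m=\ell^t$, put $B_t=\sigma_{n\ell m}^m$. By (\ref{torus}),
$$\beta(B_t)=\psi_{n\ell}(e),\qquad\beta(B_t^\ell)=\psi_n(e).$$
Since $B_t^{n\ell}=\theta_{n\ell m}$, the eigenvalues of $B_t$ lie in the finite group $\Gamma'=\{\lambda:\lambda^{n\ell}\in\Gamma\}$, which does not depend on $t$. Fix a basis element $[Z]$, and let $b_t(\lambda)$ be its coefficient in the class of the generalized $\lambda$-eigenspace of $B_t$. The coefficient of $[Z]$ in $\psi_n(e)-\phi(\psi_{n\ell}(e))$ equals
$$\sum_{\lambda\in\Gamma'}b_t(\lambda)\big(\hat\lambda^\ell-\phi(\hat\lambda)\big)$$
for every $t$. If $\lambda$ has order prime to $\ell$, its term is zero. Otherwise $b_t(\lambda)$ tends $\ell$-adically to $0$, by Proposition \ref{divisible}. So this coefficient is divisible by every power of $\ell$ in a fixed ring of cyclotomic integers, and it vanishes. This proves (\ref{frob}) and the claim.

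Passing to $r_\kk$ in (\ref{torus}), we obtain $\tr(\sigma_{nm}^m)=1\ot e$ for $p\nmid n$. If $p=0$, take $m=1$. If $p>0$, write a given positive integer as $nm$, where $p\nmid n$ and $m$ is a power of $p$. The coefficients of $\tr(\sigma_{nm}^m)$ are the $m$-th powers of those of $\tr(\sigma_{nm})$. The coefficients of $1\ot e$ lie in $\mathbb{F}_p$. Hence $\tr(\sigma_{nm})=1\ot e$.
\end{proof}

\section{Idempotents of Green rings}

In this section we prove the main theorem.

\begin{thm}\label{main}
Let $H$ be a finite dimensional quasitriangular Hopf algebra, and let $\XX$ be a tensor ideal. Then the only idempotents of $r(H)/\ZZ\XX$ are $0$ and $1$. In particular, this holds for the Green ring $r(H)$ and for the stable Green ring $r_{st}(H)$.
\end{thm}
\begin{proof}
Let $e$ be an idempotent of $r$, and choose a graded module $V$ with $[V]=e$. Let $d\in\kk$ and $(a_{ij})$ be as in Proposition \ref{toeplitz}. By Proposition \ref{constant}, we have $a_{ij}=1\ot e$ for all $i>j$.

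Let $\chi$ be the map from $r_\kk$ to the residue field at any prime ideal. The infinite matrix
$$\big(\chi(a_{ij})-\chi(1\ot e)\big)_{i,j\geq1}$$
has finite rank, because it differs from $(\chi(a_{ij}))$ by a matrix of rank at most one. It is also triangular, with every diagonal entry equal to $d-\chi(1\ot e)$. Therefore $\chi(1\ot e)=d$.

The ring $r_\kk$ is not zero, so it has a prime ideal, and $d$ is $0$ or $1$. Put $e_1=e$ if $d=0$, and $e_1=1-e$ if $d=1$. The idempotent $1\ot e_1$ lies in every prime ideal of $r_\kk$. So it is nilpotent, and hence zero.

If $p=0$, this means that $e_1=0$. If $p>0$, it means that $e_1\in pr$. Then $e_1=e_1^s\in p^sr$ for all $s$. Since $r$ is a free abelian group, again $e_1=0$.
\end{proof}

\begin{cor}\label{anyfield}
The Green ring of a finite dimensional quasitriangular Hopf algebra over an arbitrary field $F$ has no non-trivial idempotents. In particular, this holds for the group algebra of any finite group or finite group scheme, and for the Drinfeld double of any finite dimensional Hopf algebra.
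\end{cor}
\begin{proof}
By the Noether--Deuring theorem, extension of scalars to the algebraic closure of $F$ is injective on Green rings. Now apply Theorem \ref{main}. Cocommutative Hopf algebras and Drinfeld doubles are quasitriangular.
\end{proof}

\section{Projective modules over Grothendieck rings}

In this section $H$ is an arbitrary finite dimensional Hopf algebra, so $r(H)$ and $G_0(H)$ need not be commutative. Taking characters gives a ring homomorphism $\mathrm{ch}:G_0(H)\to H^*$. We write $\str$ for the trace on the even part of a graded space minus the trace on its odd part.

For $p>0$, let $\mathbb{W}$ be the ring of Witt vectors of $\kk$, and let $\omega:\kk\to\mathbb{W}$ be the Teichm\"uller map. We need the following well-known congruence.

\begin{lem}\label{witt}
Let $A$ be a square matrix over $\mathbb{W}$ whose reduction has eigenvalues $\lambda_1,\dots,\lambda_n$. Then $\Tr(A^{p^t})\equiv\sum_i\omega(\lambda_i^{p^t})\pmod{p^{t+1}}$.
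\end{lem}
\begin{proof}
Write $\det(1-xA)=\prod_{j\geq1}(1-a_jx^j)$ with $a_j\in\mathbb{W}$. Logarithmic differentiation gives $\Tr(A^{p^t})=\sum_{s=0}^tp^s(a_{p^s})^{p^{t-s}}$. Modulo $p^{t+1}$, this depends only on the $a_j$ modulo $p$, and so only on the characteristic polynomial modulo $p$. We may therefore replace $A$ by the diagonal matrix with entries $\omega(\lambda_i)$.
\end{proof}

\begin{thm}\label{swan}
Let $P$ be a finitely generated projective left $G_0(H)$-module. Then $H^*\ot_{G_0(H)}P$ is a free $H^*$-module.
\end{thm}
\begin{proof}
Write $P=G_0(H)^nE$ for an idempotent matrix $E=(E_{ij})$. Put $d=\sum_i\dim E_{ii}$. This is the rank of the idempotent integer matrix $(\dim E_{ij})$. We shall prove that, for every $H^*$-module $U$, the idempotent operator $\mathrm{ch}(E)$ on $U^n$ has rank $d\dim U$. This is enough. Indeed, the image of that operator is $\Hom_{H^*}(H^*\ot_{G_0(H)}P,U)$, and a projective $H^*$-module is determined by the dimensions of its spaces of maps to the simple modules.

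Choose graded modules $V_{ij}$ with class $E_{ij}$ in $G_0(H)$. For $m\geq1$, put
$$C_m=\bigoplus_{i_1,\dots,i_m}V_{i_1i_2}\ot V_{i_2i_3}\ot\cdots\ot V_{i_mi_1}.$$
Since $E^m=E$, the class of $C_m$ in $G_0(H)$ is $\sum_iE_{ii}$ for every $m$.

Let $W=\sum_ah_a\ot h^a\in H\ot H^*$ be the canonical element, formed from dual bases. It is invertible, and $(\Delta\ot1)(W)=W_{13}W_{23}$. So $W$ acts on $C_m\ot U$ as $W_1W_2\cdots W_m$, where $W_s$ is the action of $W$ on the $s$-th tensor factor and $U$. Let $\gamma$ be the linear automorphism of $C_m$ which moves the last tensor factor to the front, without signs. Put $\rho_m=(\gamma\ot1)W_m$. This operator preserves the degree, and
\begin{equation}\label{root}
\rho_m^m=W_1W_2\cdots W_m .
\end{equation}
Let $D_{ij}$ be the operator on $U$ obtained by applying $\str$ over $V_{ij}$ to the action of $W$ on $V_{ij}\ot U$. The matrix $D=(D_{ij})$ is the action of $\mathrm{ch}(E)$ on $U^n$. From (\ref{root}) we get
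\begin{equation}\label{transfer}
\str(\rho_m^m)=\Tr(D^m).
\end{equation}

Let $a(\lambda)$ be the multiplicity of the eigenvalue $\lambda$ of $W$ on the even part of $C_m\ot U$, minus its multiplicity on the odd part. This number depends only on the class of $C_m$ in $G_0(H)$, so it does not depend on $m$. We have $a(0)=0$. Every $\lambda\neq0,1$ is $\ell$-singular for some prime $\ell\neq p$. All the $\rho_m$ are defined over one finitely generated field containing $\lambda$. Taking $m=\ell^t$ in (\ref{root}) and using Lemma \ref{field}, we see that $a(\lambda)$ is divisible by every power of $\ell$. Thus
\begin{equation}\label{unipotent}
a(\lambda)=0\ \text{ for }\lambda\neq1,\qquad a(1)=d\dim U.
\end{equation}
If $p=0$, then (\ref{transfer}) and (\ref{unipotent}) give $\operatorname{rank}D=\Tr(D)=d\dim U$.

Suppose that $p>0$. Choose bases of $U$ and of the homogeneous parts of the $V_{ij}$. Lift the matrices of $W$ on the homogeneous parts of the $V_{ij}\ot U$ to $\mathbb{W}$, in any way. Define $\tilde\rho_m$ and $\tilde D$ from these lifts by the same formulas as before. The identities (\ref{root}) and (\ref{transfer}) hold for arbitrary matrices in place of $W$, so $\str(\tilde\rho_m^m)=\Tr(\tilde D^m)$. Take $m=p^t$ and apply Lemma \ref{witt} to both sides. As $D$ is idempotent, we obtain
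$$\sum_\lambda a(\lambda)\omega(\lambda)\equiv\operatorname{rank}D\pmod{p^{t+1}}.$$
By (\ref{unipotent}), the left side is $d\dim U$. Since $t$ is arbitrary, the two integers are equal.
\end{proof}

\begin{cor}\label{G0}
The Grothendieck ring of a finite dimensional Hopf algebra has no non-trivial idempotents.
\end{cor}
\begin{proof}
Let $e$ be an idempotent. Replacing it by $1-e$ if necessary, we may assume that $\dim e=0$. Then $\mathrm{ch}(e)\neq1$, so $H^*\mathrm{ch}(e)$ is a proper left ideal of $H^*$. By Theorem \ref{swan} it is free, and hence zero. The irreducible characters of $H$ are linearly independent over $\kk$, so $e\in pG_0(H)$. As in the proof of Theorem \ref{main}, this forces $e=0$.
\end{proof}

Let $\mathcal{P}$ be the ideal of $r(H)$ spanned by the projective modules. The Cartan map is the restriction to $\mathcal{P}$ of the natural surjection $r(H)\to G_0(H)$.

\begin{cor}\label{stable}
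Suppose that $H$ is not semisimple and that $S^2$ is inner. Then $\mathcal{P}$ contains no non-zero idempotent. Consequently, if $r_{st}(H)$ has no non-trivial idempotents, neither has $r(H)$.
\end{cor}
\begin{proof}
Under these hypotheses the Cartan matrix is singular over $\kk$, by a theorem of Lorenz (\cite{Lo}, see also \cite[Theorem 2.16]{EO}). So the image of the Cartan map is a proper ideal of $G_0(H)$. By Corollary \ref{G0}, an idempotent $e\in\mathcal{P}$ has image $0$ in $G_0(H)$. Exact sequences split after tensoring with a projective module, so the kernel of $r(H)\to G_0(H)$ annihilates $\mathcal{P}$. Thus $e=e^2=0$.

For the last statement, let $e$ be an idempotent of $r(H)$. Its image in $r_{st}(H)$ is $0$ or $1$, so $e$ or $1-e$ lies in $\mathcal{P}$.
\end{proof}

\section{Examples}

In this section we show that two features of the proof of Theorem \ref{main} are needed, and then return to Hopf algebras of rank one.

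\begin{exa}
Primes which do not divide $\dim H$ matter. Let $G$ be cyclic of order $3$ and let $p=3$. The indecomposable modules are the Jordan blocks $J_1,J_2,J_3$, with $J_2\ot J_2\cong J_1\oplus J_3$ and $J_2\ot J_3\cong J_3\oplus J_3$. With $x=[J_2]$, we get
$$r(\kk G)\cong\ZZ[x]/\big((x-2)(x+1)(x-1)\big).$$
The components $x=2$ and $x=-1$ of the spectrum meet only over the prime $3$. The components $x=-1$ and $x=1$ meet only over $2$. The components $x=2$ and $x=1$ are disjoint. So the spectrum is connected, but it becomes disconnected when $2$ is inverted: the element $(x^2-x)/2$ is a non-trivial idempotent.
\end{exa}

\begin{exa}
The antipode matters. Let $B$ be the algebra of the multiplicative monoid $\{1,t\}$ with $t^2=t$. It is a cocommutative bialgebra of dimension $2$. The one dimensional module $Y$ on which $t$ acts as zero satisfies $Y\ot Y\cong Y$. So $[Y]$ is a non-trivial idempotent of the Green ring of $B$. Here $\tr(\sigma_n(Y))=[Y]$ for all $n$, as in Proposition \ref{constant}. But $Y$ has no dual, and Proposition \ref{toeplitz} fails.
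\end{exa}

\begin{exa}
Let $H$ be non-semisimple with $S^2$ inner, and suppose that $r_{st}(H)$ is a fusion ring. The coefficient of $1$ is then a faithful positive trace on the finite dimensional $C^*$-algebra $\mathbb{C}\ot_\ZZ r_{st}(H)$. Its value at a non-trivial idempotent lies strictly between $0$ and $1$, so no such idempotent belongs to $r_{st}(H)$. By Corollary \ref{stable}, $r(H)$ has no non-trivial idempotents. This holds in any characteristic, whether or not $r(H)$ is commutative.

The pointed Hopf algebras of rank one considered in \cite{WLZ2}, and in particular the Radford Hopf algebras, satisfy these hypotheses \cite[Sections 2 and 7]{WLZ2}. So we recover \cite[Theorem 6.5]{WLZ2}. Theorem \ref{main} gives the same conclusion for their Drinfeld doubles, and for all tensor products of these doubles.
\end{exa}

\end{document}
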